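\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ctrim}{C_{\mathrm{trim}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\spn}[1]{\lVert#1\rVert_{\mathrm{sp}}}
\newcommand{\fro}[1]{\lVert#1\rVert_{\mathrm{F}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mat}{mat}

\title{A short proof of the consistency of spectral clustering\\ in sparse tensor block models}
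\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The clusters of a sparse data tensor can be estimated from a trimmed Gram matrix of its flattening. V\"alimaa and Leskel\"a proved that this method is weakly consistent at densities that carry no logarithmic factor. We give a short, self-contained proof of their theorem, including its error and probability bounds. The Gram matrix is treated as a sum of independent contributions of the columns. Its trimmed spectral norm is then controlled by one Chernoff bound for sparse test vectors and one sum over dyadic blocks of coordinates. The argument uses neither decoupling nor the Kahn--Szemer\'edi case analysis of heavy pairs, and it allows real-valued data.
\end{abstract}

\section{Introduction}

\subsection{Background}

In a tensor block model, the indices along each mode of a random array fall into hidden clusters, and the mean of an entry depends only on the clusters of its indices. To recover the clusters of one mode, one can flatten the array into an $n\times m$ matrix $Y$ and examine the leading eigenvectors of $YY^\top$. Sparse data call for two corrections. The diagonal of $YY^\top$ is deleted, and so are the rows and columns of unusually large weight.

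Suppose that the entries have means and variances of order $\rho$, and put $\mu=nm\rho^2$. The signal in the Gram matrix then has size $\mu$. V\"alimaa and Leskel\"a \cite{VL} showed that the noise left after the two corrections has spectral norm of order $\sqrt\mu$. For a bounded number of clusters, consistent clustering therefore becomes possible once $\mu\to\infty$, however slowly. For a cubic tensor of order $d$, this is the condition $\rho\gg n^{-d/2}$.

Their proof of the noise bound is long. It first extends a theorem of Feige and Ofek \cite{FO} to matrices with independent sub-Poisson entries, through an analysis of light pairs and four classes of heavy pairs. The entries of a Gram matrix are dependent, so more work follows. The two factors are decoupled, one factor is cut into layers with at most one nonzero entry per column, and the resulting moment bounds are converted back into tail bounds. A cross term requires a separate chaining argument.

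\subsection{Main contributions}

We prove the main theorem of \cite{VL} by a direct argument with two ingredients.

First, we use the independence of the columns $y_l$ of $Y$ and never reduce to a matrix with independent entries. With high probability every column has bounded $\ell_1$-norm. The Gram matrix $\sum_l y_ly_l^\top$ is thus a sum of independent matrices of bounded total weight, and its bilinear forms are sums of bounded independent random variables. This replaces the decoupling, the layers and the cross term.

Second, we give a short proof of a Feige--Ofek bound for such sums (Theorem~\ref{thm:sum}). A single inequality, Lemma~\ref{lem:bilinear}, handles test vectors of every support size and takes the place of both the light-pair and the heavy-pair analysis.

The theorem also becomes slightly stronger. The entries need not be integers, the trimming constant need not depend on the sparsity exponent $\eps$, and a factor $\eps^{-3}$ in the error bound is improved.

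\subsection{Related work}

Lei and Lin \cite{LL} analyzed the Gram matrix with deleted diagonal for multilayer networks, and Ke, Shi and Xia \cite{KSX} studied flattening for hypergraphs. Their density conditions contain logarithmic factors. To our knowledge, \cite{VL} contains the only earlier proof of the theorem considered here. Section~\ref{sec:discussion} compares our concentration argument with earlier ones and credits the ideas that it borrows.

\subsection{Organization}

Section~\ref{sec:model} defines the model, and Section~\ref{sec:main} states the algorithm and the theorem. Section~\ref{sec:discussion} discusses the method. Section~\ref{sec:proofs} derives the theorem from two concentration bounds, which are proved in Appendices~\ref{app:prelim}--\ref{app:gram}. No result of \cite{VL} is used.

\section{Tensor block model}\label{sec:model}

\subsection{Notation}

Let $[n]=\{1,\dots,n\}$ and $a\vee b=\max\{a,b\}$, and let $\I\{\cdot\}$ be an indicator. The vector norms $\norm{\cdot}$, $\norm{\cdot}_1$, $\norm{\cdot}_\infty$ are the $\ell_2$-, $\ell_1$- and $\ell_\infty$-norms. The matrix norms $\spn{\cdot}$ and $\fro{\cdot}$ are the spectral and Frobenius norms. Row $i$ of $M$ is $M_{i:}$, and $\diag(M)$ is the diagonal part of $M$. For $J\subset[n]$, the matrix $M_J$ agrees with $M$ on $J\times J$ and is zero elsewhere, so that $\spn{M_J}\le\spn{M}$. The flattening $\mat_k\cY$ of a tensor has rows indexed by mode $k$ and columns indexed by tuples of the other indices.

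Asymptotic statements concern a sequence of models of fixed order $d$. We write $a\ll b$ if $a/b\to0$, and $a\asymp b$ if $a/b$ is bounded away from zero and infinity.

\subsection{Statistical model}

Let $\rho>0$ be a density, $\cS\in[-1,1]^{r_1\times\dots\times r_d}$ a core tensor, and $z_k\in[r_k]^{n_k}$, $k\in[d]$, membership vectors. A sample from $\mathrm{TBM}(\rho,\cS,z_1,\dots,z_d)$ is a tensor $\cY\in\R^{n_1\times\dots\times n_d}$ with independent entries and
\[
 \E\cY_{i_1\dots i_d}=\rho\,\cS_{z_1(i_1)\dots z_d(i_d)}.
\]
We fix the mode $k$ to be clustered and abbreviate
\[
 n=n_k,\quad r=r_k,\quad m=\frac{n_1\cdots n_d}{n_k},\quad \mu=nm\rho^2,\quad Y=\mat_k\cY,\quad X=\E Y.
\]
The misclassification rate of an estimate $\hat z\in[r]^n$ is
\[
 \ell(z_k,\hat z)=\min_\pi\frac1n\sum_{i=1}^n\I\{\pi(\hat z(i))\ne z_k(i)\},
\]
where $\pi$ ranges over permutations of $[r]$. The estimate is \emph{weakly consistent} if this rate tends to zero in probability.

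\subsection{Cluster balance and separation}

The balance of mode $j$ and the separation of mode $k$ are
\[
 \alpha_j=\min_{a\in[r_j]}\frac{|z_j^{-1}\{a\}|}{n_j/r_j},
 \qquad
 \delta_k=\min_{a\ne b}\frac{\norm{(\mat_k\cS)_{a:}-(\mat_k\cS)_{b:}}}{\sqrt{r_1\cdots r_d/r_k}}.
\]
They enter the error bound through
\[
 \kappa=\frac{r\sqrt{\alpha_k}}{\delta_k^2\,\alpha_1\cdots\alpha_d}.
\]

\subsection{Sub-Poisson data}

As in \cite{VL}, a random variable $\xi$ is \emph{sub-Poisson with dispersion parameter $\rho$} if
\begin{equation}\label{eq:subPoisson}
 \E|\xi-\E\xi|\le\rho
 \qquad\text{and}\qquad
 \E e^{\lambda(\xi-\E\xi)}\le\exp\bigl(\rho(e^{|\lambda|}-1-|\lambda|)\bigr)\quad\text{for all }\lambda\in\R.
\end{equation}
Bernoulli and Poisson variables with mean at most $\rho/2$ are examples.

\section{Main results}\label{sec:main}

\subsection{Algorithm}\label{sec:algorithm}

Algorithm~1 of \cite{VL} takes a threshold $\tau$ and a constant $Q>1$, and proceeds as follows.
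\begin{enumerate}
\item Compute the degrees $D_i=\sum_{j\ne i}\sum_l|Y_{il}Y_{jl}|$ and the set $J=\{i\in[n]:D_i\le\tau\}$.
\item Form the trimmed hollow Gram matrix $A=(YY^\top-\diag(YY^\top))_J$.
\item Let the diagonal matrix $\hat\Lambda\in\R^{r\times r}$ hold $r$ eigenvalues of $A$ of largest modulus, and let $\hat U\in\R^{n\times r}$ hold corresponding orthonormal eigenvectors.
\item Return labels $\hat z\in[r]^n$ which, together with some centroids $\hat\theta_1,\dots,\hat\theta_r\in\R^r$, minimize $\sum_i\norm{(\hat U\hat\Lambda)_{i:}-\hat\theta_{\hat z(i)}}^2$ up to the factor $Q$.
\end{enumerate}

\subsection{Consistency}

\begin{theorem}[Weak consistency]\label{thm:main}
There is a universal constant $C$ with the following property. Let $\cY$ be a sample from $\mathrm{TBM}(\rho,\cS,z_1,\dots,z_d)$ whose entries are sub-Poisson with dispersion parameter $\rho$. Suppose that $\delta_k\asymp1$, that $\alpha_1,\dots,\alpha_d\asymp1$, and that
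\begin{equation}\label{eq:regime}
 r\ll n^{1/3},\qquad \frac{r^{3/2}}{\sqrt{nm}}\ll\rho\ll n^{-1}m^{-\eps}
\end{equation}
for a constant $\eps>0$. Run the algorithm with $\tau=\Ctrim\mu$, for any constant $\Ctrim\ge33$. Then $\hat z$ is weakly consistent. Moreover, if $0<s\ll r^{-3}$, then eventually
\begin{equation}\label{eq:main}
 \Pr\left(\ell(z_k,\hat z)\ge CQ\kappa^2\Bigl(\sqrt s+\frac{\sqrt{\Ctrim}}{\eps\sqrt\mu}+\frac1n\Bigr)^2\right)
 \le\frac{e^{-\mu}}{s}+\frac9n.
\end{equation}
\end{theorem}

Theorem~3.1 of \cite{VL} assumes in addition that the entries are integers, $m\rho\gg\log n$, $\Ctrim\ge C\vee\eps^{-1}$ and $s\gg e^{-\mu}+n^{-1}$. Its conclusions are weak consistency and
\begin{equation}\label{eq:VL}
 \Pr\left(\ell(z_k,\hat z)\ge CQ\kappa^2\Bigl(\sqrt s+\frac{\eps^{-3}+\Ctrim}{\sqrt\mu}+\frac1n\Bigr)^2\right)
 \le\frac1s\Bigl(\sqrt{\Ctrim}\,e^{-\mu}+\frac3n\Bigr)+\frac Cn.
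\end{equation}
Condition \eqref{eq:regime} gives $1\ll\mu=(n\rho)^2m/n\ll m^{1-2\eps}$, so that $\eps<1/2$. Hence $\eps^{-1}\sqrt{\Ctrim}\le\eps^{-2}+\Ctrim\le\eps^{-3}+\Ctrim$, and \eqref{eq:main} implies \eqref{eq:VL} once $C\ge33$.

\begin{remark}
The statement in \cite{VL} writes the balance assumption as $\alpha_k\asymp1$. It has to be read as applying to every mode, which is how the proof there uses it. To see why, take $d=3$, equal dimensions $n$, and $\rho=n^{-5/4}$. Let mode 1 have two equal clusters, mode 2 the clusters $\{1\}$ and $\{2,\dots,n\}$, and mode 3 a single cluster. Let an entry be Bernoulli with mean $\rho/2$ if $z_1(i_1)=1$ and $i_2=1$, and zero otherwise. For $k=1$, all hypotheses hold except $\alpha_2\asymp1$. Yet each row of $Y$ is zero with probability at least $1-n\rho\to1$, so $z_1$ cannot be recovered. For arbitrary balance and separation, our proof still gives \eqref{eq:main} whenever the error bound in it is at most $\alpha_k/r$.
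\end{remark}

\section{Discussion}\label{sec:discussion}

\subsection{Clustering}

The passage from a spectral norm bound to a misclassification bound is standard; see Lei and Rinaldo \cite{LR}. Section~\ref{sec:deterministic} condenses Theorem~6.1 and Lemma~6.2 of \cite{VL}, and we claim no novelty for it. The simplification lies in the probabilistic part, which replaces the four appendices of \cite{VL}.

\subsection{Random matrix norm bounds}

Kahn and Szemer\'edi \cite{FKS} introduced the method of light and heavy pairs, and Feige and Ofek \cite{FO} applied it to trimmed random graphs. Cook, Goldstein and Johnson \cite{CGJ} showed that tail bounds for linear statistics can replace independence of the entries in this method. Dumitriu, Wang and Zhu \cite{DWZ} used the method for trimmed adjacency matrices of non-uniform hypergraphs, which are close relatives of the sums in Theorem~\ref{thm:sum}. Le, Levina and Vershynin \cite{LLV} found a different route for graphs with independent edges, based on Grothendieck--Pietsch factorization and an iterated decomposition of the edge set.

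Two recent papers reorganize the heavy-pair analysis for the injective norm of tensors. Lucca and Pesenti \cite{LP} dominate the heavy part by a family of witnesses, and Zhou and Zhu \cite{ZZ} use a joint discrepancy bound for collections of boxes. Both retain separate estimates for the light and heavy parts, and neither treats trimmed Gram matrices.

We borrow two devices. Pairs of coordinates of very different magnitudes are charged to row sums, as in \cite{FKS,FO} and in the work of Bilu and Linial \cite{BL}. Coordinates are grouped by rank, and nets control the $\ell_2$- and $\ell_\infty$-norms together, as in Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT} and Dai, Su and Wang \cite{DSW}.

What removes the case analysis is the choice of norm in Lemma~\ref{lem:bilinear}. Selecting a support of size $p$ costs $p\log(en/p)$ in a union bound. The Chernoff parameter $\lambda=\frac12\log(en/p)$ cancels this logarithm, at the price of multiplying the variance by $e^\lambda\asymp\sqrt{n/p}$. Restricting to $p$ coordinates, however, gains a factor $p/n$ in the variance. The net gain $\sqrt{p/n}$ is summable over dyadic $p$.

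\section{Proofs}\label{sec:proofs}

\subsection{Deterministic analysis}\label{sec:deterministic}

Write $G=XX^\top$. The row $G_{i:}$ depends only on $z_k(i)$.

\begin{lemma}\label{lem:separation}
If $z_k(i)\ne z_k(j)$, then $\norm{G_{i:}-G_{j:}}\ge\Delta$, where $\Delta^2=r\mu^2/(2n\kappa^2)$.
\end{lemma}

\begin{proof}
Put $\beta=\prod_{k'\ne k}\alpha_{k'}$. Each column of $\mat_k\cS$ corresponds to at least $\beta m/(r_1\cdots r_d/r_k)$ columns of $X$, so $\norm{X_{i:}-X_{j:}}^2\ge\beta m\rho^2\delta_k^2$. The vector $G_{i:}-G_{j:}$ takes the value $a=\langle X_{i:}-X_{j:},X_{i:}\rangle$ on the cluster of $i$, and the value $b=\langle X_{i:}-X_{j:},X_{j:}\rangle$ on the cluster of $j$. Since $a-b=\norm{X_{i:}-X_{j:}}^2$,
\[
 \norm{G_{i:}-G_{j:}}^2\ge\frac{\alpha_kn}{r}(a^2+b^2)\ge\frac{\alpha_kn}{2r}(\beta m\rho^2\delta_k^2)^2=\Delta^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:kmeans}
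Let $\gamma=256Q\kappa^2\spn{A-G}^2/\mu^2$. If $\gamma<\alpha_k/r$, then $\ell(z_k,\hat z)\le\gamma$.
\end{lemma}

\begin{proof}
By the Eckart--Young--Mirsky theorem \cite{Mirsky}, $\hat G=\hat U\hat\Lambda\hat U^\top$ is closest to $A$ in spectral norm among matrices of rank at most $r$. As $G$ has rank at most $r$, we get $\spn{\hat G-G}\le2\spn{A-G}$. As $\hat G-G$ has rank at most $2r$, this gives $\fro{\hat G-G}^2\le8r\spn{A-G}^2$.

Let $\Theta$ have rows $\hat\theta_{\hat z(i)}$. The matrix $G\hat U$ has at most $r$ distinct rows, so it is a competitor in Step~4. Therefore
\[
 \fro{\Theta\hat U^\top-\hat G}=\fro{\Theta-\hat U\hat\Lambda}\le\sqrt Q\,\fro{(G-\hat G)\hat U}\le\sqrt Q\,\fro{G-\hat G},
\]
and the triangle inequality gives $\fro{\Theta\hat U^\top-G}^2\le32Qr\spn{A-G}^2=\gamma n\Delta^2/4$.

Call $i$ good if row $i$ of $\Theta\hat U^\top-G$ has norm less than $\Delta/2$. At most $\gamma n<\alpha_kn/r$ indices are not good, so every cluster contains a good index. By Lemma~\ref{lem:separation}, good indices from different clusters receive different labels. There are $r$ clusters and only $r$ labels, so $\hat z$ agrees with $z_k$ on the good indices up to a permutation.
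\end{proof}

\subsection{Sub-Poisson random matrices}

The first bound concerns general sums of independent matrices. It holds for all sets $J$ at once, so $J$ may depend on the data.

\begin{theorem}\label{thm:sum}
Let $L,\tau>0$, and let $H=\sum_{l=1}^mH_l$ be a sum of independent symmetric $n\times n$ random matrices such that
\begin{equation}\label{eq:sum}
 \sum_{i,j}|(H_l)_{ij}|\le L\quad\text{for all }l,
 \qquad
 \sum_l\E|(H_l)_{ij}|\le\frac\tau n\quad\text{for all }i,j.
\end{equation}
With probability at least $1-1/n$, every $J\subset[n]$ with $\norm{H_{i:}}_1\le\tau$ for all $i\in J$ satisfies
\[
 \spn{(H-\E H)_J}\le700\sqrt{L\tau}.
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:sum}.
\end{proof}

The second bound applies this to the matrix $A$ of Section~\ref{sec:algorithm}.

\begin{theorem}\label{thm:gram}
Let $Y\in\R^{n\times m}$ have independent entries satisfying \eqref{eq:subPoisson} and $|\E Y_{il}|\le\rho$. Put $G=(\E Y)(\E Y)^\top$, $\mu=nm\rho^2$ and $K=4/\eps$, where $\eps>0$. Suppose that
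\begin{equation}\label{eq:sparse}
 n\rho\le m^{-\eps}\le e^{-2-K}\qquad\text{and}\qquad\tau\ge33\mu.
\end{equation}
For every $s>0$, with probability at least $1-e^{-\mu}/s-1/n-8/m$,
\[
 \spn{A-G}\le700K\sqrt\tau+\frac\mu n+\frac8m+\sqrt{2s}\,\mu.
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:gram}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:regime}, we have $n\gg r^3$, $\mu\gg r^3$, $n\rho\to0$ and $m/n=\mu/(n\rho)^2\to\infty$. So eventually $m\ge n$, $\mu\ge1$, and \eqref{eq:sparse} holds. Theorem~\ref{thm:gram} then shows that, with probability at least $1-e^{-\mu}/s-9/n$,
\[
 \frac{\spn{A-G}}{\mu}\le2800\,\omega,
 \qquad\text{where}\quad
 \omega=\sqrt s+\frac{\sqrt{\Ctrim}}{\eps\sqrt\mu}+\frac1n.
\]
Fix $C>256\cdot2800^2$. On this event, the number $\gamma$ in Lemma~\ref{lem:kmeans} is less than $CQ\kappa^2\omega^2$. Since $\kappa\asymp r$ and $r^3\omega^2\to0$, we have $CQ\kappa^2\omega^2\ll\alpha_k/r$. Hence the lemma eventually applies and yields \eqref{eq:main}.

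The choice $s=e^{-\mu/2}$ is admissible because $r^3s\le2r^3/\mu\to0$. With it, both the error bound and the probability bound in \eqref{eq:main} tend to zero. This proves weak consistency.\qed

\appendix

\section{Preliminaries}\label{app:prelim}

We need two exponential moment bounds. The first is the usual computation behind Bennett's inequality. The second is a variant of a closure property from \cite{LV}.

\begin{lemma}\label{lem:mgf}
Assume \eqref{eq:sum} with $L=1$, and put $W=H-\E H$. For all $u,v\in[-1,1]^n$ and $\lambda\ge0$,
\[
 \E e^{\lambda u^\top Wv}\le\exp\Bigl(e^\lambda\,\frac\tau n\,\norm{u}^2\norm{v}^2\Bigr).
\]
\end{lemma}

\begin{proof}
The variables $\zeta_l=u^\top H_lv$ are independent, and $|\zeta_l|\le1$. The power series gives $e^{\lambda\zeta_l}\le1+\lambda\zeta_l+e^\lambda\zeta_l^2$, and hence $\E e^{\lambda(\zeta_l-\E\zeta_l)}\le\exp(e^\lambda\E\zeta_l^2)$. By the Cauchy--Schwarz inequality, $\zeta_l^2\le\sum_{i,j}|(H_l)_{ij}|u_i^2v_j^2$. Thus $\sum_l\E\zeta_l^2\le(\tau/n)\norm{u}^2\norm{v}^2$.
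\end{proof}

\begin{lemma}\label{lem:abs}
If $\xi$ satisfies \eqref{eq:subPoisson} and $|\E\xi|\le\rho$, then $\E|\xi|\le2\rho$ and
\[
 \E e^{\theta|\xi|}\le\exp\bigl(2\rho(e^\theta-1)\bigr)\qquad\text{for all }\theta\ge0.
\]
\end{lemma}

\begin{proof}
Put $\eta=\xi-\E\xi$ and $a=\rho(e^\theta-1-\theta)$. Since $e^{-|t|}\ge1-|t|$, we have $e^{|t|}\le e^t+e^{-t}-1+|t|$ for all real $t$. Therefore
\[
 \E e^{\theta|\eta|}\le2e^a-1+\theta\rho\le e^{2a}+\theta\rho\le e^{2a+\theta\rho}.
\]
Both claims now follow from $|\xi|\le|\eta|+\rho$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sum}}\label{app:sum}

After dividing $H$ and $\tau$ by $L$, we may assume that $L=1$. Put $W=H-\E H$, and for integers $p\ge1$ define the norm
\[
 \norm{u}_{(p)}=\norm{u}_\infty\vee\frac{\sqrt\tau\,\norm{u}}{(pn)^{1/4}}.
\]

\begin{lemma}\label{lem:bilinear}
With probability at least $1-1/n$,
\begin{equation}\label{eq:bilinear}
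 |u^\top Wv|\le28\,p\,\norm{u}_{(p)}\norm{v}_\infty
\end{equation}
for all $p\ge1$ and all $u,v\in\R^n$ supported on a common set of at most $p$ indices.
\end{lemma}

\begin{proof}
The right side increases with $p$, so it suffices to consider sets $I\subset[n]$ with $|I|=p\le n$. Let $B_I$ be the unit ball of $\norm{\cdot}_{(p)}$ in $\R^I$. Let $N_I\subset B_I$ be a maximal set of points at mutual distances greater than $1/2$ in this norm. It is a $1/2$-net of $B_I$. The balls of radius $1/4$ around its points are disjoint and lie in $\frac54B_I$, so comparing volumes gives $|N_I|\le5^p$.

Take $u\in N_I$ and $v\in\{\pm1\}^I$. Then $\norm{u}_\infty\le1$, $\norm{u}^2\le\sqrt{pn}/\tau$ and $\norm{v}^2=p$. Put $q=en/p$. Lemma~\ref{lem:mgf} with $e^\lambda=\sqrt q$ gives $\E e^{\lambda u^\top Wv}\le e^{\sqrt e\,p}$, and Markov's inequality yields
\[
 \Pr(u^\top Wv>14p)\le e^{\sqrt e\,p}q^{-7p}.
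\]
For a given $p$, there are at most $\binom np10^p\le(10q)^p$ triples $(I,u,v)$. Since $10e^{\sqrt e}\le e^4\le q^4$, the probability that $u^\top Wv>14p$ for one of them is at most $q^{-2p}$. This is at most $(en)^{-2}$, because $(en/p)^p$ increases on $[1,n]$. Summing over $p$, we find that with probability at least $1-1/n$, all triples satisfy $u^\top Wv\le14p$.

On this event, fix $I$ and $v\in\{\pm1\}^I$, and let $M=\max_{u\in B_I}u^\top Wv$. The net property gives $M\le14p+M/2$, so $M\le28p$. The bound extends to $v\in[-1,1]^I$ by convexity, and \eqref{eq:bilinear} follows by symmetry and scaling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Assume that \eqref{eq:bilinear} holds; the rest of the proof is deterministic. Let $J$ be as in the theorem. By \eqref{eq:sum}, $\norm{W_{i:}}_1\le2\tau$ for $i\in J$. Since $W$ is symmetric, it suffices to bound $|x^\top Wx|$ for a unit vector $x$ supported on $J$. Property \eqref{eq:bilinear} is invariant under relabeling of the indices, so we may assume that $|x_1|\ge\dots\ge|x_n|$.

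Below, $p$ runs over the powers $1,2,4,\dots$ of two not exceeding $n$. Since $px_p^2\le2\sum_{p/2<i\le p}x_i^2$, we have
\begin{equation}\label{eq:dyadic}
 \sum_ppx_p^2\le2,\qquad\sum_p\sqrt{p/n}\le\frac1{1-2^{-1/2}}\le4.
\end{equation}
Let $v_p$ be the restriction of $x$ to the block $T_p=\{j\in[n]:p\le j<2p\}$, so that $\norm{v_p}_\infty=|x_p|$. Put $w_p=\frac12v_p+\sum_{p'<p}v_{p'}$. The symmetry of $W$ gives
\[
 x^\top Wx=2\sum_pw_p^\top Wv_p.
\]
Each coordinate of $w_p$ is at most the corresponding coordinate of $x$ in absolute value. Write $w_p=h_p+u_p$, where $h_p$ keeps the coordinates $i$ with $|x_i|>\sqrt\tau\,|x_p|$ and $u_p$ keeps the others.

If $|x_i|>\sqrt\tau\,|x_p|$ and $j\in T_p$, then $|x_ix_j|\le x_i^2/\sqrt\tau$. The blocks $T_p$ are disjoint, so
\[
 \sum_p|h_p^\top Wv_p|\le\frac1{\sqrt\tau}\sum_{i\in J}x_i^2\sum_p\sum_{j\in T_p}|W_{ij}|\le2\sqrt\tau.
\]

The vectors $u_p$ and $v_p$ are supported on the indices below $2p$, and we have $\norm{u_p}_\infty\le\sqrt\tau\,|x_p|$ and $\norm{u_p}\le1$. Applying \eqref{eq:bilinear} with $2p$ in place of $p$ gives
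\[
 |u_p^\top Wv_p|\le56\sqrt\tau\,p\,|x_p|\bigl(|x_p|\vee(pn)^{-1/4}\bigr)\le56\sqrt\tau\,\bigl(px_p^2+\sqrt{p/n}\bigr).
\]
Summing over $p$ by \eqref{eq:dyadic}, we conclude that $|x^\top Wx|\le2(2+56\cdot6)\sqrt\tau\le700\sqrt\tau$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gram}}\label{app:gram}

Let $y_l$ be column $l$ of $Y$, and put $R_l=\norm{y_l}_1$. Define
\[
 H_l=\bigl(y_ly_l^\top-\diag(y_ly_l^\top)\bigr)\,\I\{R_l\le K\},\qquad H=\sum_lH_l.
\]
The matrices $H_l$ are independent and symmetric. They satisfy \eqref{eq:sum} with $L=K^2$, because $\sum_l\E|(H_l)_{ij}|\le m(2\rho)^2\le\tau/n$ by Lemma~\ref{lem:abs}.

\medskip\noindent\textbf{Truncation.}
Take $\theta=\eps\log m$, which is at least $2$ by \eqref{eq:sparse}. Lemma~\ref{lem:abs} gives $\E e^{\theta R_l}\le\exp(2n\rho m^\eps)\le e^2\le8$. If $R_l>K$, then $\theta R_l-R_l\ge\theta K/2=2\log m$. Hence
\begin{equation}\label{eq:tail}
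 \E\bigl[e^{R_l}\,\I\{R_l>K\}\bigr]\le8/m^2.
\end{equation}
In particular, the event $\Omega=\{\max_lR_l\le K\}$ has probability at least $1-8/m$.

Without the indicators, the mean of $H$ would be $G-\diag(G)$. The entries of $G$ are bounded in absolute value by $m\rho^2=\mu/n$, and $\spn{y_ly_l^\top-\diag(y_ly_l^\top)}\le R_l^2\le e^{R_l}$. So \eqref{eq:tail} also gives
\begin{equation}\label{eq:bias}
 \spn{\E H-G}\le\frac\mu n+\frac8m.
\end{equation}

\medskip\noindent\textbf{Trimming.}
Fix $i$, and put $U_l=|Y_{il}|$ and $V_l=\sum_{j\ne i}|Y_{jl}|$. These $2m$ variables are independent. On $\Omega$, the degree $D_i$ equals
\[
 D_i'=\sum_lU_lV_l\,\I\{V_l\le K\}.
\]
By \eqref{eq:sparse}, both $2\rho e^K$ and $4n\rho$ are at most $1$. We use Lemma~\ref{lem:abs} twice, together with the inequality $e^t\le1+2t$ on $[0,1]$. First we apply it to $U_l$ given $V_l$, with $\theta=V_l\,\I\{V_l\le K\}$, and then to the summands of $V_l$, with $\theta=1$. This gives
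\[
 \E e^{U_lV_l\I\{V_l\le K\}}\le1+4\rho\,(\E e^{V_l}-1)\le1+4\rho\,(e^{4n\rho}-1)\le1+32n\rho^2.
\]
Thus $\E e^{D_i'}\le e^{32\mu}$, and $\Pr(D_i'>\tau)\le e^{-\mu}$. By Markov's inequality, with probability at least $1-e^{-\mu}/s$ there are at most $sn$ indices $i$ with $D_i'>\tau$.

\medskip\noindent\textbf{Conclusion.}
The last event, the event $\Omega$ and the event of Theorem~\ref{thm:sum} hold together with probability at least $1-e^{-\mu}/s-8/m-1/n$. On their intersection, the set $J=\{i:D_i\le\tau\}$ omits at most $sn$ indices, $A=H_J$, and $\norm{H_{i:}}_1\le D_i\le\tau$ for $i\in J$. Write
\[
 A-G=(H-\E H)_J+(\E H-G)_J+(G_J-G).
\]
The first term has spectral norm at most $700K\sqrt\tau$ by Theorem~\ref{thm:sum}, and the second is bounded by \eqref{eq:bias}. The third has at most $2sn^2$ nonzero entries, each of absolute value at most $\mu/n$, so its Frobenius norm is at most $\sqrt{2s}\,\mu$. Adding the three bounds proves the theorem.\qed

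\end{document}
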